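\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\trace}{trace}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic morphisms and twistorial maps]{A short proof of the twistorial
characterisation of harmonic morphisms between Weyl spaces of dimensions four and three}
\author{Claude}
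\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
{\footnotesize Loubeau and Pantilie characterised the submersive harmonic morphisms from a
four-dimensional to a three-dimensional Weyl space by the holomorphicity of their twistor lifts.
They also determined the submersions which are twistorial for the Eells--Salamon structure.
We derive both theorems, in full, from one formula for the difference of two connections on a
bundle of two-spheres. The rest of the argument is vector algebra in $\R^3$.}
\end{quote}

\section*{Introduction}

Twistor theory turns second order equations for a map into first order equations for a lift of it.
For harmonic maps, the model is the theorem of Eells and Salamon \cite{EelSal}. If the almost
complex structure of Atiyah, Hitchin and Singer \cite{AtHiSi} is reversed along the fibres of the
twistor bundle, then the minimal surfaces of a four-manifold are those with holomorphic lift.

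Harmonic morphisms, the maps which preserve Laplace's equation (see \cite{BaiWoo}), have a similar
description. A submersion $\phi:M^4\to N^3$ between Weyl spaces lifts to a map $\Phi:P_M\to P_N$
between twistor bundles. For the structures of \cite{AtHiSi} and \cite{Hit}, the holomorphicity
of $\Phi$ was studied in \cite{Cal}, \cite{PanWoo}, \cite{LouPan}. Loubeau and Pantilie
\cite[Theorem 6.4]{LouPanII} then found structures of Eells--Salamon type for which $\Phi$ is
holomorphic exactly when $\phi$ is a harmonic morphism. They went on to treat the Eells--Salamon
structure itself \cite[Theorem 6.6]{LouPanII}.

Their proofs, the only ones we know, test $\Phi$ on local sections of $P_M$, adapted differently
for the different assertions. They draw on a criterion for the holomorphicity of sections of
Grassmann bundles, on the fundamental equation for horizontally conformal submersions, on the
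earlier description of twistorial maps, and on several calculations which are left to the reader.

The proof given here needs none of these. If $\phi$ is horizontally conformal then
$P_M=\phi^*(P_N)$ carries two connections, one from $M$ and one from $N$. Their difference is an
$\R^3$-valued one-form $B$. We show that, for $V$ the unit vertical vector and $Y$ horizontal,
\[
B(V)=u\,,\qquad B(Y)=v\times Y+sY\,,
\]
with explicit vectors $u$, $v$ and scalar $s$, and that \emph{the tension field of $\phi$ is $v-u$}.
Each assertion of the two theorems then becomes a linear equation in $u$, $v$, $s$. The only results
we quote are the Fuglede--Ishihara theorem, which translates the words `harmonic morphism', and
O'Neill's basic identities for a Riemannian submersion.

The ingredients have precedents. The identification $P_M=\phi^*(P_N)$ is used in \cite{LouPanII},
whose proofs contain, in other forms, the components of $B$. Computing systematically through this
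identification is Gauduchon's approach to the Jones--Tod correspondence, presented in
\cite[\S4]{Cal}. Reading holomorphicity off a difference of connections is a familiar device; see,
for example, \cite{IMOP}. Our contribution is to obtain all of $B$ at the outset, in a few lines,
and to deduce everything from it.

Sections \ref{s:weyl} and \ref{s:twist} contain the definitions. In Section \ref{s:conn} we compute
$B$ and the differential of $\Phi$. The two theorems are stated and proved in Section \ref{s:main}.

\section{Weyl spaces and harmonic morphisms} \label{s:weyl}

We work in the smooth category. A \emph{Weyl space} $(M,c,D)$ is a conformal manifold with a
torsion-free connection preserving $c$. Let $g=\ip{\cdot}{\cdot}$ be a local representative of $c$,
with Levi-Civita connection $D^g$, and use $g$ to identify one-forms with vector fields. Then
\begin{equation} \label{e:weyl}
D_\xi\eta=D^g_\xi\eta+\ip{\gamma}{\xi}\eta+\ip{\gamma}{\eta}\xi-\ip{\xi}{\eta}\gamma
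\end{equation}
for a unique one-form $\gamma$, the \emph{Lee form} of $D$. By the difference of two Weyl
connections we mean the difference of their Lee forms. Deleting the scalar term
$\ip{\gamma}{\xi}\eta$ from \eqref{e:weyl} gives a metric connection $\mathring{D}$, which acts on
endomorphisms of $TM$ as $D$ does.

The \emph{tension field} of a map $\phi:(M,c_M,D^M)\to(N,c_N,D^N)$ is the trace of
$(\xi,\eta)\mapsto D^N_\xi(\dif\phi(\eta))-\dif\phi(D^M_\xi\eta)$, and $\phi$ is \emph{harmonic} if
this vanishes. It is a \emph{harmonic morphism} if it pulls back local harmonic functions to
harmonic functions.

For a submersion $\phi$, put $\V=\ker\dif\phi$ and $\H=\V^\perp$; the same letters denote the
orthogonal projections. We call $\phi$ \emph{horizontally conformal} if $\dif\phi|_\H$ is conformal
at each point.

\begin{thm}[\cite{Fug}, \cite{Ish}; for Weyl spaces, {\cite[\S1]{LouPan}}] \label{t:FI}
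The submersive harmonic morphisms between Weyl spaces are the horizontally conformal submersions
with vanishing tension field.
\end{thm}

From now on, $\phi:(M^4,c_M,D^M)\to(N^3,c_N,D^N)$ is a submersion between Weyl spaces, and $M$ is
oriented. Also, $k$ is a section of $L^*$, where $L$ is the natural line bundle on $N$ with
$L^3=\Lambda^3TN$.

All our assertions are local, so we fix representatives $g$ of $c_M$ and $h$ of $c_N$, and an
orientation of $N$. This trivialises $L$, makes $k$ a function, and gives cross products on $TN$
and on $\H$, the latter being oriented by $\dif\phi$. Let $V$ be the unit vertical field which,
followed by a positive frame of $\H$, gives a positive frame of $M$. The pull-back of $k$ is the
vertical one-form $kV^\flat$. We need three more objects.

\begin{itemize}
\item The \emph{connection associated to $D^N$ and $k$} is
$\nabla_YX=D^N_YX+\tfrac12k\,Y\times X$.
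\item The horizontal one-form $\omega=*_\H I^\H$ is defined, for horizontal $X$ and $Y$, by
$I^\H(X,Y)=-\V[X,Y]=\ip{\omega}{X\times Y}V$.
\item The \emph{Weyl connection of $(M,c_M,\V)$} is the Weyl connection $D$ for which $\V$ and $\H$
are minimal \cite{Cal}. That is, $\H D_VV=0$ and $\sum_j\V D_{e_j}e_j=0$, for an orthonormal frame
$(e_j)$ of $\H$.
\end{itemize}

\section{Twistor bundles and twistorial maps} \label{s:twist}

An \emph{almost twistorial structure} on a manifold is a fibre bundle $\pi:P\to M$ with a complex
distribution on $P$ which induces almost complex structures on the fibres \cite{LouPanII}. We list
the ones that occur below. The horizontal lift of a complex vector $\xi$ by a connection $\nabla$
is written $\xi^\nabla$.

\begin{exm}[\cite{Hit}, \cite{LouPanII}] \label{x:N}
Let $P_N$ be the unit sphere bundle of $L^*\otimes TN=TN$. Its points $q$ correspond to the
skew-adjoint $f$-structures $q\times(\cdot)$. At $q$, the fibre has tangent space $q^\perp$ and
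complex structure $q\times(\cdot)$. Choose a complex vector $Z\neq0$ with $q\times Z=\ii Z$.
The structures $\tau_N$ and $\tau_N'$ of $(D^N,k)$ are given, respectively, by
\[
\F_q=(\ker\dif\pi)^{1,0}\oplus\C q^\nabla\oplus\C Z^\nabla,\qquad
\F'_q=(\ker\dif\pi)^{0,1}\oplus\C q^\nabla\oplus\C Z^\nabla.
\]
Since $q\times q=0$, the lift $q^\nabla$ at $q$ does not depend on $k$.

Given two Weyl connections $D'$ and $D''$ on $(N,c_N)$, the structure $\tau''_N$ of $(D',D'',k)$
is defined like $\tau'_N$, except that $q$ is lifted by $D'$, and $Z$ by the connection associated
to $D''$ and $k$.
\end{exm}

\begin{exm}[\cite{AtHiSi}, \cite{EelSal}, \cite{LouPanII}] \label{x:M}
Let $P_M$ be the bundle of positive orthogonal complex structures on $(M,c_M)$. For $X\in\H$, let
$J_X$ be left multiplication by $X$ in the quaternions $\R V\oplus\H$:
\begin{equation} \label{e:J}
J_XV=X\,,\qquad J_XY=X\times Y-\ip{X}{Y}V\qquad(Y\in\H)\,.
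\end{equation}
These are the self-dual skew-adjoint endomorphisms, and we identify $P_M$ with the unit sphere
bundle of $\H$ through $p\mapsto J_p$. The complex structure of the fibre at $p$, which is
composition with $J_p$, becomes $p\times(\cdot)$.

The $\ii$-eigenspace of $J_p$ is spanned by $V-\ii p$ and a horizontal $Z$ with $p\times Z=\ii Z$.
Let $\ell'$ and $\ell''$ be the lines spanned by the $D^M$-horizontal lifts of $V-\ii p$ and $Z$,
respectively. We have four structures:
\begin{align*}
\tau_M&:\ (\ker\dif\pi)^{1,0}\oplus\ell'\oplus\ell''\,,&
\tau'_\phi&:\ \Cs'_\phi=(\ker\dif\pi)^{0,1}\oplus\ell'\,,\\
\tau'_M&:\ (\ker\dif\pi)^{0,1}\oplus\ell'\oplus\ell''\,,&
\tau''_\phi&:\ \Cs''_\phi=(\ker\dif\pi)^{0,1}\oplus\ell''\,.
\end{align*}
Here $\tau_M$ is the Atiyah--Hitchin--Singer structure and $\tau'_M$ is that of Eells and Salamon.
\end{exm}

\begin{defn}[\cite{LouPanII}]
The \emph{lift} of $\phi$ is the map $\Phi:P_M\to P_N$ given by $\Phi(p)=\dif\phi(p)/|\dif\phi(p)|$.
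For given structures on $M$ and $N$, we say that $\phi$ is \emph{twistorial} if $\dif\Phi$ maps the
distribution on $P_M$ into the distribution on $P_N$.
\end{defn}

We have represented each almost complex or almost $f$-structure by $T^0\oplus T^{1,0}$, rather than
by its conjugate, so as to match $\Cs'_\phi$ and $\Cs''_\phi$. Conjugating both distributions does
not affect the definition. We only ever pair $\tau_M$ with $\tau_N$, and primed structures with
primed structures.

\begin{lem} \label{l:hc}
For any of these pairs, a twistorial submersion is horizontally conformal.
\end{lem}

\begin{proof}
In each pair the vertical parts of the two distributions have the same type, so $\Phi$ is
holomorphic on every fibre. Let $T=\dif\phi|_{\H_x}$, and take an orthonormal basis $(e_j)$ of
$\H_x$ such that the $Te_j$ are mutually orthogonal. The differential of $p\mapsto Tp/|Tp|$ at
$e_1$ sends $e_j$ to $Te_j/|Te_1|$, for $j=2,3$. As it is complex linear, $|Te_2|=|Te_3|$.
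In the same way, $|Te_1|=|Te_3|$.
\end{proof}

\section{Comparison of the two connections} \label{s:conn}

In this section $\phi$ is horizontally conformal. We choose $g$ so that $\phi:(M,g)\to(N,h)$ is a
Riemannian submersion, and identify $\H$ with $\phi^*(TN)$. Then $P_M=\phi^*(P_N)$, and $\Phi$ is
the natural projection.

Write the Lee form of $D^M$ as $aV+\alpha$, with $\alpha$ horizontal. Let $\beta$ be the Lee form
of $D^N$, and let $\kappa=D^g_VV$. Put
\begin{equation} \label{e:uvs}
u=\kappa-\alpha+\tfrac12\omega\,,\qquad v=\alpha-\beta+\tfrac12\omega\,,\qquad s=a-\tfrac12k\,.
\end{equation}

Two metric connections on $\H$ induce connections on $P_M$. The first, $\widehat{D}$, is the action
of $D^M$ on the endomorphisms $J_X$. The second is $\phi^*\mathring{\nabla}$, where
$\mathring{\nabla}_YX=\mathring{D}^N_YX+\tfrac12k\,Y\times X$ is the connection induced by $\nabla$
on $L^*\otimes TN$.

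\begin{prop} \label{p:B}
{\rm (a)} We have $\widehat{D}_\xi X=(\phi^*\mathring{\nabla})_\xi X+B(\xi)\times X$, where
\[
B(V)=u\,,\qquad B(Y)=v\times Y+sY\qquad(Y\in\H)\,.
\]

{\rm (b)} The tension field of $\phi$ is $v-u$.

{\rm (c)} The Weyl connection $D$ of $(M,c_M,\V)$ satisfies $\V(D^M-D)=aV^\flat$.
\end{prop}

\begin{proof}
Let $X$ and $Y$ be basic, that is, horizontal lifts of vector fields on $N$. The Koszul formula
gives $D^g_YX=D^h_YX+\tfrac12\V[Y,X]$, and $[V,X]$ is vertical \cite{ONe}. Hence
$\ip{D^g_YV}{X}=\tfrac12\ip{\omega}{Y\times X}$, and so
\[
\H D^g_VY=D^g_YV=\tfrac12\,\omega\times Y\,.
\]
Now add the Lee form terms of \eqref{e:weyl}. Since
$\ip{\alpha}{X}Y-\ip{Y}{X}\alpha=(\alpha\times Y)\times X$, we get
\begin{equation} \label{e:four}
\begin{aligned}
\H\mathring{D}^M_VX&=\tfrac12\,\omega\times X\,,&\qquad
\mathring{D}^M_VV&=\kappa-\alpha\,,\\
\H\mathring{D}^M_YX&=D^h_YX+(\alpha\times Y)\times X\,,&
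\mathring{D}^M_YV&=\tfrac12\,\omega\times Y+aY\,.
\end{aligned}
\end{equation}

(a) By \eqref{e:J}, $\widehat{D}_\xi X=(D^M_\xi J_X)V=\mathring{D}^M_\xi X-J_X\mathring{D}^M_\xi V$.
This vector is horizontal, and therefore
\[
\widehat{D}_\xi X=\H\mathring{D}^M_\xi X+(\mathring{D}^M_\xi V)\times X\,.
\]
Substitute \eqref{e:four}, and subtract
\[
(\phi^*\mathring{\nabla})_VX=0\,,\qquad
(\phi^*\mathring{\nabla})_YX=D^h_YX+(\beta\times Y+\tfrac12kY)\times X\,.
\]
What remains is $u\times X$ for $\xi=V$, and $(v\times Y+sY)\times X$ for $\xi=Y$.

(b) Let $(e_j)$ be a basic orthonormal frame of $\H$. By \eqref{e:weyl}, the tension field is
\[
\sum_{j=1}^3\bigl(D^N_{e_j}e_j-\H D^M_{e_j}e_j\bigr)-\H D^M_VV=(\alpha-\beta)-(\kappa-\alpha)=v-u\,.
\]

(c) As $\V D^g_{e_j}e_j=0$, the condition $\sum_j\V D_{e_j}e_j=0$ says that the Lee form of $D$ is
horizontal.
\end{proof}

\begin{prop} \label{p:crit}
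Let $\tau_N$ and $\tau'_N$ be the structures of $(D^N,k)$. Then:

{\rm (a)} $\phi:(M,\tau'_\phi)\to(N,\tau'_N)$ is twistorial if and only if $u=v$;

{\rm (b)} $\phi:(M,\tau''_\phi)\to(N,\tau'_N)$ is twistorial if and only if $v=0$ and $s=0$;

{\rm (c)} $\phi:(M,\tau_M)\to(N,\tau_N)$ is twistorial if and only if $u=-v$.
\end{prop}

\begin{proof}
On each fibre $\Phi$ is the identity, so only $\ell'$ and $\ell''$ need to be tested. If $p$ is
$\widehat{D}$-parallel along a curve with velocity $\xi$ then, by Proposition \ref{p:B}(a), we have
$(\phi^*\mathring{\nabla})_\xi p=p\times B(\xi)$. In other words,
\begin{equation} \label{e:dPhi}
\dif\Phi\bigl(\xi^{D^M}\bigr)=(\dif\phi(\xi))^\nabla+p\times B(\xi)\,,
\end{equation}
where the last term is tangent to the fibre. This extends linearly to complex $\xi$. For
$\xi=V-\ii p$ and for $\xi=Z$, the first term on the right lies in both $\F$ and $\F'$. Thus the
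image lies in $\F$ exactly when $p\times B(\xi)$ has type $(1,0)$, and in $\F'$ exactly when it has
type $(0,1)$.

Let ${}^\perp$ denote the projection onto $p^\perp$. Then
\[
p\times B(V-\ii p)=p\times u-\ii\,v^\perp,\qquad p\times B(Z)=\bigl(\ii s-\ip{v}{p}\bigr)Z\,.
\]
For real $W_1,W_2\in p^\perp$, the vector $W_1-\ii W_2$ has type $(1,0)$ when $W_2=p\times W_1$, and
type $(0,1)$ when $W_2=-p\times W_1$. As $p\times(p\times u)=-u^\perp$, the first vector displayed
has type $(1,0)$ if and only if $v^\perp=-u^\perp$, and type $(0,1)$ if and only if
$v^\perp=u^\perp$. The second vector always has type $(1,0)$, so it has type $(0,1)$ if and only if
$s=\ip{v}{p}=0$. Letting $p$ run over the unit sphere gives (a), (b) and (c).
\end{proof}

\section{Twistorial maps and harmonic morphisms in dimensions four and three} \label{s:main}

In both theorems, $\phi:M^4\to N^3$ is an arbitrary submersion and $D$ is the Weyl connection of
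$(M,c_M,\V)$.

\begin{thm}[{\cite[Theorem 6.4]{LouPanII}}] \label{t:main}
Let $(M^4,c_M,D^M)$ and $(N^3,c_N,D^N)$ be Weyl spaces, with $M$ oriented. For a section $k$ of
$L^*$, let $\nabla$ and $\tau'_N$ be the connection and the structure associated to $(D^N,k)$.

{\rm (i)} These two conditions are equivalent:

\quad{\rm (i1)} $\phi:(M,\tau'_\phi)\to(N,\tau'_N)$ is twistorial;

\quad{\rm (i2)} $\phi:(M,c_M,D^M)\to(N,c_N,D^N)$ is a harmonic morphism.

{\rm (ii)} These three conditions are equivalent:

\quad{\rm (ii1)} $\phi:(M,\tau''_\phi)\to(N,\tau'_N)$ is twistorial;

\quad{\rm (ii2)} $\phi$ is horizontally conformal, $\V(D^M-D)=\tfrac12k$ and, as partial
connections over $\H$, we have $\phi^*(D^N)=\H D^M+\tfrac12*_\H I^\H$;

\quad{\rm (ii3)} $\phi$ is horizontally conformal, and $D^M$ and $\phi^*(\nabla)$ induce the same
partial connection on $P_M$ over $\H$.
\end{thm}

\begin{proof}
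By Lemma \ref{l:hc} and Theorem \ref{t:FI}, each of the five conditions implies that $\phi$ is
horizontally conformal. So we may assume this and apply Section \ref{s:conn}.

(i) Both conditions say that $u=v$, by Propositions \ref{p:crit}(a) and \ref{p:B}(b).

(ii) All three conditions say that $v=0$ and $s=0$. For (ii1) this is Proposition \ref{p:crit}(b).
By Proposition \ref{p:B}(c), the equations of (ii2) read $a=\tfrac12k$ and
$\beta=\alpha+\tfrac12\omega$. Finally, by \eqref{e:dPhi}, (ii3) means that $B|_\H=0$, and the
skew-symmetric and symmetric parts of $B|_\H$ are $v\times(\cdot)$ and $s\,\mathrm{Id}$.
\end{proof}

Let $A$ be a section of $L^{-2}\otimes TN$ and let $\phi$ be horizontally conformal. The
\emph{pull-back of the pair $(A,\nabla)$} is the connection on $P_M$ induced, in the notation of
Section \ref{s:conn}, by $\phi^*\mathring{\nabla}+V^\flat\otimes(A\times\cdot\,)$.

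\begin{thm}[{\cite[Theorem 6.6]{LouPanII}}] \label{t:ES}
Let $(M^4,c_M,D^M)$ be an oriented Weyl space. Let $D'$ and $D''$ be Weyl connections on
$(N^3,c_N)$, and let $k$ be a section of $L^*$. Write $\tau''_N$ for the structure of $(D',D'',k)$
and $\nabla$ for the connection associated to $D''$ and $k$, and put $A=(D''-D')^\sharp$.
Then these conditions are equivalent:

{\rm (i)} $\phi:(M,\tau'_M)\to(N,\tau''_N)$ is twistorial;

{\rm (ii)} $\phi$ is horizontally conformal, and $D^M$ induces on $P_M$ the pull-back of
$(A,\nabla)$;

{\rm (iii)} all of the following hold:

\quad{\rm (iii1)} $\phi:(M,c_M,D^M)\to(N,c_N,D')$ is a harmonic morphism;

\quad{\rm (iii2)} $\phi:(M,\tau_M)\to(N,\tau_N)$ is twistorial, where $\tau_N$ is formed with
$2D''-D'$;

\quad{\rm (iii3)} $\V(D^M-D)=\tfrac12k$.
\end{thm}

\begin{proof}
As before, we may assume that $\phi$ is horizontally conformal. Define $u$, $v$, $s$ using
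$D^N=D''$. By \eqref{e:uvs}, passing to $D'$ changes $v$ into $v+A$, and passing to $2D''-D'$
changes $v$ into $v-A$. Neither change affects $u$ or $s$.

The distribution of $\tau'_M$ is $\Cs'_\phi+\Cs''_\phi$. The image of $\ell'$ lies over $\C p$,
where $\tau''_N$ agrees with the structure $\tau'_N$ of $(D',k)$. The image of $\ell''$ lies over
$\C Z$, where $\tau''_N$ agrees with the structure $\tau'_N$ of $(D'',k)$. Also, (ii) means that
$B=V^\flat\otimes A$. Hence Propositions \ref{p:B} and \ref{p:crit} give
\begin{align*}
\text{(i)}&\iff u=v+A\,,\quad v=0\,,\quad s=0\,;\\
\text{(ii)}&\iff u=A\,,\quad v=0\,,\quad s=0\,;\\
\text{(iii)}&\iff u=v+A\,,\quad u=A-v\,,\quad s=0\,.
\end{align*}
These three linear systems have the same solutions.
\end{proof}

\begin{rem}
1) The case $D'=D''$ of Theorem \ref{t:ES} is \cite[Corollary 6.8]{LouPanII}.

2) Two known results, which are inputs in \cite{LouPanII}, were proved along the way.
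Proposition \ref{p:B}(b) is the fundamental equation of \cite{LouPan} in dimensions four and three.
The Lee form of $D$ is $\kappa$ and $u+v=\kappa+\omega-\beta$, so Proposition \ref{p:crit}(c) is the
criterion $\phi^*(D^N)=\H D+*_\H I^\H$ of \cite[Example 4.9]{LouPanII} (see \cite{Cal}).
In particular, (iii2) depends on neither $D^M$ nor $k$.
\end{rem}

\end{document}
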